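\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{url}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Ell}{\mathcal{L}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sym}{\mathrm{Sym}(\mathbb{N})}
\newcommand{\Str}{\mathrm{Str}(\mathcal{L},\mathbb{N})}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\res}{{\upharpoonright}}

\title{A coin-tossing proof of the characterization of quasi-random structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Conley, Jahel and Panagiotopoulos showed that the isomorphism class of a countable structure carries a quasi-invariant probability measure exactly when the structure is not highly algebraic. We give a short and elementary proof. For one direction we average over a random product of disjoint transpositions. For the other we run independent random walks on the structure and apply back-and-forth. The existence theorem of Ackerman, Freer and Patel, on which the original proof rests, is not assumed and comes out as a special case. The continuity of the Radon--Nikodym cocycle follows from an explicit formula.
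\end{abstract}

\maketitle

\section{Introduction}

Which countable structures can be generated at random in a way that does not depend on the names of their points? Petrov and Vershik \cite{PV} found such a construction for the universal homogeneous $K_n$-free graphs. Ackerman, Freer and Patel \cite{AFP} then proved that one exists precisely for the structures with no algebraicity. Conley, Jahel and Panagiotopoulos \cite{CJP} solved the problem in which renaming the points is only required to preserve null sets.

To state their result, fix a countable language $\Ell$, possibly with function symbols. The group $\Sym$ acts on the space $\Str$ of $\Ell$-structures with domain $\N$, and the orbit of $\cN$ is its isomorphism class $[\cN]_{\mathrm{iso}}$. A Borel measure on $\Str$ is {\bf quasi-invariant} if every translate of a null set is null. The structure $\cN$ is {\bf quasi-random} if some quasi-invariant probability measure gives $[\cN]_{\mathrm{iso}}$ measure one. For a finite tuple $\bar a$, let $\acl(\bar a,\cN)$ be the union of the finite orbits of $\Aut(\cN)_{\bar a}$, the group of automorphisms that fix each entry of $\bar a$.

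\begin{definition}[\cite{CJP}]
The structure $\cN$ is {\bf highly algebraic} if there is no finite set $F$ such that $\acl(\bar a,\cN)\subseteq F\cup\{\bar a\}$ for all $\bar a$. Here $\{\bar a\}$ is the set of entries of $\bar a$.
\end{definition}

Our purpose is to give a simpler proof of the following theorem.

\begin{theorem}[\cite{CJP}]\label{T:main}
The quasi-random structures in $\Str$ are exactly those that are not highly algebraic.
\end{theorem}

The original proof that high algebraicity is an obstruction passes to an ultrahomogeneous expansion and uses Neumann's lemma to separate two kinds of algebraicity. It then builds continuum many disjoint translates of a compact set, with a different argument for each kind. Another route is open through the work of Nessonov \cite{Nes} and Tsankov \cite{Tsa}. They use unitary representations to extract from a quasi-invariant measure a probability measure that is invariant under an open subgroup, and to this one can apply the non-existence argument of \cite{AFP}. Our proof replaces these tools by one application of Fubini's theorem.

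For the converse, \cite{CJP} changes the language and quotes the existence theorem of \cite{AFP}, which carries the weight of that direction. That theorem is proved by sampling from a Borel structure of size continuum, built to witness a list of extension axioms. The construction was streamlined by Ackerman, Freer, Ne\v{s}et\v{r}il and Patel \cite{AFNP}, and Marks \cite{Mar} gave a short Baire category construction of a suitable Borel structure. We work inside $\cN$ itself, in the given language, and the whole construction consists of the two formulas \eqref{E:rec} and \eqref{E:walk} below. Besides basic measure theory, the only fact quoted in either direction is that isomorphism classes are Borel.

We also recover the second theorem of \cite{CJP}. A {\bf Radon--Nikodym cocycle} for $\mu$ is a Borel function $c_\mu$ such that $\mu(gE)=\int_E c_\mu(g,\cM)\,d\mu(\cM)$ for all $g\in\Sym$ and all Borel sets $E$.

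\begin{theorem}[\cite{CJP}]\label{T:cocycle}
Suppose that $\cN$ is not highly algebraic. Then the quasi-invariant probability measure on $[\cN]_{\mathrm{iso}}$ can be chosen to have a Radon--Nikodym cocycle $c_\mu(g,\cM)$ that is continuous in $g$ for every $\cM\in\Str$.
\end{theorem}

\subsection*{Outline and sketch of proofs}
Section \ref{S:background} fixes notation. In Section \ref{S:no} we send an algebraic point far away while its parameters stay in place. This move is taken from the second of the two cases in \cite{CJP}. Letting coins decide which points to move makes it work for every highly algebraic structure. Testing sets against a random permutation is a familiar device from the theory of Haar null sets; see \cite{DM}.

In Section \ref{S:yes} we let infinitely many particles walk independently on $\cN$ and record the relations that eventually hold between them. The underlying ideas of sampling independently and of repeatedly duplicating points come from \cite{PV,AFP,AFNP}. What we add is to carry them out by random products of automorphisms, which removes the bookkeeping of types and witnesses. The last step, summing over the cosets of an open subgroup, is standard and is also the last step in \cite{CJP}. Section \ref{S:examples} illustrates the two arguments.

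\section{Background}\label{S:background}

\subsection{Algebraic pairs}
Tuples are finite and may be empty. Call $(\bar a,b)$ an {\bf algebraic pair} of $\cM$ if $b\in\acl(\bar a,\cM)\setminus\{\bar a\}$, and put
\[B(\cM):=\{b\in\N \colon (\bar a,b)\text{ is an algebraic pair of $\cM$ for some }\bar a\}.\]
By definition, $\cM$ is highly algebraic if and only if $B(\cM)$ is infinite. Isomorphisms carry algebraic pairs to algebraic pairs.

\subsection{The logic action}
The Borel sets of $\Str$ are generated by the sets $\{\cM\colon \cM\models\varphi(\bar a)\}$ with $\varphi$ atomic. For $g\in\Sym$, we write $g_*\cM$ for the unique structure such that $g\colon\cM\to g_*\cM$ is an isomorphism. This defines a Borel action.

By a theorem of Scott \cite[Theorem 16.6]{Kec}, every isomorphism class of structures on $\N$ in a countable language is Borel. Naming tuples by constants, we see that the set $\{\cM\colon(\cM,\bar c)\cong(\cN,\bar d)\}$ is Borel for all $\cN$, $\bar c$ and $\bar d$.

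\section{High algebraicity rules out quasi-invariant measures}\label{S:no}

In this section $\cN$ is highly algebraic and $X:=[\cN]_{\mathrm{iso}}$. We prove the following.

\begin{lemma}\label{L:swap}
For every Borel probability measure $\mu$ on $X$ there are Borel sets $E_k\subseteq X$ and a random permutation $g\in\Sym$ such that
\[\lim_{k}\mu(E_k)=0\qquad\text{and}\qquad \inf_k\,\mathbb{E}\,\mu(g^{-1}E_k)>0.\]
\end{lemma}

\begin{proof}[Proof of the first half of Theorem \ref{T:main} from Lemma \ref{L:swap}]
If $\mu$ were quasi-invariant, the probability measure $\nu(E):=\mathbb{E}\,\mu(g^{-1}E)$ would be absolutely continuous with respect to $\mu$. Then $\mu(E_k)\to0$ would force $\nu(E_k)\to0$, contrary to the lemma. So $\cN$ is not quasi-random.
\end{proof}

\subsection{Bounding the number of parameters}
High algebraicity is used only through the next observation.

\begin{lemma}\label{L:r}
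For some $r\geq0$, there are algebraic pairs $(\bar a_j,b_j)$, $j\in\N$, of $\cN$ such that every $\bar a_j$ has length $r$ and the $b_j$ are distinct.
\end{lemma}

\begin{proof}
If the infinite set $B(\cN)$ is contained in $\acl(\emptyset,\cN)$, take $r=0$. Otherwise there is an algebraic pair $(\bar a,b)$ in which $b$ has infinite orbit under $\Aut(\cN)$, and we take images of this pair under automorphisms.
\end{proof}

\subsection{Random transpositions}

\begin{proof}[Proof of Lemma \ref{L:swap}]
Fix $r$ and $(\bar a_j,b_j)$ as in Lemma \ref{L:r}. For $\cM\in X$ and $m\in\N$, let
\[D_m(\cM):=\{b\colon (\cM,\bar a,b)\cong(\cN,\bar a_j,b_j)\text{ for some } j<m \text{ and some }\bar a\in[0,m)^r\}.\]
This set is finite, since each choice of $j$ and $\bar a$ contributes at most one orbit of $\Aut(\cM)_{\bar a}$, and that orbit is finite. The sets $D_m(\cM)$ increase with $m$, their union is infinite, and they are Borel functions of $\cM$.

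Starting from $n_0=0$, choose $t_k\geq m_k>n_k$ and put $n_{k+1}:=m_k+t_k$, in such a way that
\begin{align*}
C_k&:=\{\cM\in X\colon D_{m_k}(\cM)\text{ meets }[n_k,m_k)\} &&\text{satisfies }\mu(C_k)>1/2,\\
E_k&:=\{\cM\in X\colon D_{m_k}(\cM)\text{ meets }[t_k,\infty)\} &&\text{satisfies }\mu(E_k)<2^{-k}.
\end{align*}
Any large $m_k$ will do because $\bigcup_m D_m(\cM)$ is infinite, and then any large $t_k$ will do because $D_{m_k}(\cM)$ is finite. The transpositions $(b\;\;b+t_k)$, for $k\in\N$ and $b\in[n_k,m_k)$, are pairwise disjoint. Keep each of them independently with probability $1/2$, and let $g$ be the product of those that are kept.

Let $\cM\in C_k$. Pick $b\in D_{m_k}(\cM)\cap[n_k,m_k)$, with witnesses $j$ and $\bar a$. The transposition $(b\;\;b+t_k)$ moves no entry of $\bar a$, and at most $r$ of the other transpositions do. So, with probability at least $2^{-r-1}$, the permutation $g$ fixes $\bar a$ and sends $b$ to $b+t_k$. In that event
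\[(g_*\cM,\bar a,b+t_k)\cong(\cM,\bar a,b)\cong(\cN,\bar a_j,b_j),\]
and hence $g_*\cM\in E_k$. By Fubini's theorem, $\mathbb{E}\,\mu(g^{-1}E_k)\geq2^{-r-1}\mu(C_k)>2^{-r-2}$.
\end{proof}

\section{Without high algebraicity there is a quasi-invariant measure}\label{S:yes}

In this section $F:=B(\cN)$ is finite, and $V\leq\Sym$ is the pointwise stabilizer of $F$. The main step is the following statement. For $F=\emptyset$ it is the existence theorem of \cite{AFP}; for versions with fixed points see \cite{AFNP,CJP}.

\begin{theorem}\label{T:V}
There is a $V$-invariant Borel probability measure $\mu_0$ on the $V$-orbit of $\cN$.
\end{theorem}

\begin{proof}
Put $\Omega:=\N\setminus F$ and $H:=\Aut(\cN)\cap V$. Let $a_0,a_1,\ldots$ be a sequence in $\Omega$ that lists every point infinitely often. Starting from $W_0:=\{\mathrm{id}\}$, define finite sets $A_n\subseteq\Omega$ and $W_n\subseteq H$ by
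\begin{equation}\label{E:rec}
A_n:=\{w(a_j)\colon w\in W_n,\ j\leq n\},\qquad W_{n+1}:=W_n\cup h_nW_n,
\end{equation}
where $h_n\in H$ moves $a_n$ and fixes all other points of $A_n$. Such an $h_n$ exists: since $a_n\notin B(\cN)$, its orbit under the automorphisms fixing $(F\cup A_n)\setminus\{a_n\}$ pointwise is infinite. Note that $A_n\cup h_n(A_n)\subseteq A_{n+1}$.

Give each ``particle'' $i\in\Omega$ a random starting point $\xi_i\in\Omega$ and fair coins $\varepsilon_{i,0},\varepsilon_{i,1},\ldots\in\{0,1\}$. All these variables are independent, and the $\xi_i$ have a common law that gives positive mass to every point of $\Omega$. The position of $i$ at time $n$ is
\begin{equation}\label{E:walk}
x_n(i):=h_{n-1}^{\varepsilon_{i,n-1}}\cdots h_1^{\varepsilon_{i,1}}h_0^{\varepsilon_{i,0}}(\xi_i).
\end{equation}

\begin{claim}\label{C:as}
Almost surely, every $x_n\colon\Omega\to\Omega$ is onto, and for all $i\neq j$ we have $x_n(i)\neq x_n(j)$ for infinitely many $n$.
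\end{claim}

\begin{proof}[Proof of Claim]
For fixed $n$ and $c\in\Omega$, the events $x_n(i)=c$, $i\in\Omega$, are independent and have the same positive probability. So almost surely one of them occurs.

Now let $i\neq j$. The set $T:=\{n\colon h_n\text{ moves }x_n(j)\}$ is infinite. Otherwise $x_n(j)$ would be eventually constant, whereas every point of $\Omega$ is moved by $h_n$ for infinitely many $n$. The coins of $i$ are independent of the variables of $j$, which determine $T$. So almost surely $\varepsilon_{i,n}\neq\varepsilon_{j,n}$ for infinitely many $n\in T$. For each such $n$, the two positions differ at time $n$ or at time $n+1$.
\end{proof}

Fix an outcome as in Claim \ref{C:as}. Say that a finite set $I\subseteq\Omega$ is {\bf settled at time $m$} if $x_m$ maps $I$ injectively into $A_m$.

\begin{claim}\label{C:settle}
If $I$ is settled at time $m$ and $n\geq m$, then $I$ is settled at time $n$, and $x_n\res I=w\circ x_m\res I$ for some $w\in W_n$. Every finite $I\subseteq\Omega$ is settled at some time.
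\end{claim}

\begin{proof}[Proof of Claim]
If $I$ is settled at time $n$, then at most one of its particles is at $a_n$, and $h_n$ fixes the positions of the others. So $x_{n+1}\res I$ is either $x_n\res I$ or $h_n\circ x_n\res I$. The first assertion follows by induction.

By \eqref{E:rec} and \eqref{E:walk}, we have $x_n(i)\in A_n$ as soon as $\xi_i\in\{a_0,\ldots,a_n\}$. By Claim \ref{C:as}, every set of at most two particles is therefore settled at some time, and hence at all later times. This gives the second assertion.
\end{proof}

Call a map $p\colon I\to\Omega$, with $I\subseteq\Omega$ finite, {\bf good} if $x_m\res I=h\circ p$ for some $h\in H$ and some time $m$ at which $I$ is settled. By Claim \ref{C:settle}, the same then holds at every later time, with $h$ depending on the time. Good maps are injective, and the empty map is good.

\begin{claim}\label{C:bf}
Some permutation $\pi$ of $\Omega$ is the union of an increasing sequence of good maps.
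\end{claim}

\begin{proof}[Proof of Claim]
Let $p\colon I\to\Omega$ be good, with witnesses $m$ and $h$. By back-and-forth, it is enough to extend $p$ to a good map with a prescribed point in its domain, or in its range.

To add $i\notin I$ to the domain, take $m$ so large that $I\cup\{i\}$ is settled at time $m$, and send $i$ to $h^{-1}(x_m(i))$.

To add $c\notin p(I)$ to the range, choose $n\geq m$ with $a_n=h(c)$. By Claim \ref{C:settle}, we have $x_n\res I=wh\circ p$ for some $w\in W_n$. The point $wh(c)=w(a_n)$ lies in $A_n\setminus x_n(I)$. Since $x_n$ is onto, this point is $x_n(i)$ for some $i\notin I$. Then $I\cup\{i\}$ is settled at time $n$, and sending $i$ to $c$ gives a good map, with witnesses $n$ and $wh$.
\end{proof}

Extend $\pi$ and all the $x_n$ by the identity on $F$, and let $\cM:=(\pi^{-1})_*\cN$. This structure lies in the $V$-orbit of $\cN$. For every tuple $\bar c$ in $\N$ and all large $n$, the tuples $\pi(\bar c)$ and $x_n(\bar c)$ lie in the same $H$-orbit. So, for atomic $\varphi$,
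\begin{equation}\label{E:limit}
\cM\models\varphi(\bar c)\iff\cN\models\varphi(x_n(\bar c))\text{ for all large }n.
\end{equation}
Thus $\cM$ does not depend on the choice of $\pi$ and is a Borel function of the sequence $(x_n)$. Let $\mu_0$ be its law. For $g\in V$, the sequence $(x_n\circ g^{-1})$ has the same law as $(x_n)$, because the particles are independent and identically distributed. By \eqref{E:limit} it yields $g_*\cM$ in place of $\cM$. Hence $\mu_0$ is $V$-invariant.
\end{proof}

\begin{proof}[Proof of the second half of Theorem \ref{T:main}, and of Theorem \ref{T:cocycle}]
There are countably many cosets $gV$ in $\Sym$, and both the measure $g_*\mu_0$ and the set $g(F)$ depend only on $gV$. Therefore
\[\lambda:=\sum_{gV}g_*\mu_0\]
is a $\Sym$-invariant measure concentrated on $[\cN]_{\mathrm{iso}}$. Each set of size $|F|$ equals $g(F)$ for exactly $|F|!$ cosets, so we can choose a positive function $q$ on these sets with $\sum_{gV}q(g(F))=1$. On the Borel set $gV\cdot\cN$, which carries $g_*\mu_0$, we have $B(\cM)=g(F)$. Hence
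\[d\mu(\cM):=q(B(\cM))\,d\lambda(\cM)\]
defines a probability measure on $[\cN]_{\mathrm{iso}}$. It has the same null sets as $\lambda$, so it is quasi-invariant. This completes the proof of Theorem \ref{T:main}.

Since $\lambda$ is invariant, a Radon--Nikodym cocycle for $\mu$ is given by
\[c_\mu(g,\cM):=\frac{q(g(B(\cM)))}{q(B(\cM))}\]
for $\cM\in[\cN]_{\mathrm{iso}}$, and by $c_\mu(g,\cM):=1$ for all other $\cM$. For fixed $\cM$ it depends on only finitely many values of $g$, so it is continuous in $g$. This proves Theorem \ref{T:cocycle}.
\end{proof}

\section{Examples}\label{S:examples}

The first example shows how the two cases of \cite{CJP} merge in Section \ref{S:no}.

\begin{example}
In \cite{CJP} the two kinds of high algebraicity are represented by an infinite perfect matching and by a disjoint union of infinitely many infinite stars. Both satisfy Lemma \ref{L:r} with $r=1$, using the pairs (vertex, partner) and (leaf, centre) respectively. In the first graph $D_m(\cM)$ consists of the partners of the vertices below $m$. In the second it consists of the centres of the leaves below $m$. In both, $\mathbb{E}\,\mu(g^{-1}E_k)>1/8$ for all $k$.
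\end{example}

The remaining examples isolate the two steps of Section \ref{S:yes}.

\begin{example}
Let $\cN\cong(\mathbb{Q},<)$, so that $F=\emptyset$. The automorphism $h_n$ shifts $a_n$ without reaching any other point of $A_n$. Two particles at distinct points of $A_n$ therefore keep their order forever, and \eqref{E:limit} records this eventual order.
\end{example}

\begin{example}
Let $\cN$ be a single infinite star. Then $F$ consists of its centre and $\mu_0$ is a point mass. A copy of $\cN$ is determined by its centre, $\lambda$ is the counting measure on these copies, and $\mu$ places the centre at $c$ with probability $q(\{c\})$.
\end{example}

\begin{thebibliography}{AFNP}

\bibitem[AFNP]{AFNP} N. Ackerman, C. Freer, J. Ne\v{s}et\v{r}il and R. Patel, \emph{Invariant measures via inverse limits of finite structures}, European J. Combin. \textbf{52} (2016), 248--289. arXiv:1310.8147.

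\bibitem[AFP]{AFP} N. Ackerman, C. Freer and R. Patel, \emph{Invariant measures concentrated on countable structures}, Forum Math. Sigma \textbf{4} (2016), e17. arXiv:1206.4011.

\bibitem[CJP]{CJP} C. Conley, C. Jahel and A. Panagiotopoulos, \emph{Quasi-invariant measures concentrating on countable structures}, arXiv:2408.07454.

\bibitem[DM]{DM} R. Dougherty and J. Mycielski, \emph{The prevalence of permutations with infinite cycles}, Fund. Math. \textbf{144} (1994), 89--94.

\bibitem[Kec]{Kec} A. S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem[Mar]{Mar} A. S. Marks, \emph{A Baire category proof of the Ackerman--Freer--Patel theorem}, note, \url{https://math.berkeley.edu/~marks/notes/afp_v3.pdf}.

\bibitem[Nes]{Nes} N. Nessonov, \emph{Any nonsingular action of the full symmetric group is isomorphic to an action with invariant measure}, arXiv:1811.05802.

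\bibitem[PV]{PV} F. Petrov and A. Vershik, \emph{Uncountable graphs and invariant measures on the set of universal countable graphs}, Random Structures Algorithms \textbf{37} (2010), 389--406.

\bibitem[Tsa]{Tsa} T. Tsankov, \emph{Non-singular and probability measure-preserving actions of infinite permutation groups}, arXiv:2411.04716.

\end{thebibliography}

\end{document}
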